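\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Fr}{\mathsf{F}}

\begin{document}

\title{A Density Frankl--R\"odl Theorem for Arbitrary Venn Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any dense family of $r$-subsets of $[n]$ contains a copy of any $k$ given sets of size $r$, provided that each cell of their Venn diagram is empty or large, and the innermost and outermost cells are not negligible. The theorem of [Frankl and R\"odl, Trans.\ AMS 1987] requires all $2^k$ cells to have linear size. For words over larger alphabets there are divisibility obstructions, and for pairwise-connected patterns we show that they all come from finite nilpotent groups.
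\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The forbidden intersection theorem of Frankl and R\"odl \cite{FR87} says that a large family of $r$-subsets of $[n]$ realizes every intersection size that is at linear distance from the ends of the feasible range. For $k$ sets $B_1,\dots,B_k$, the intersection size is replaced by the sizes of the $2^k$ \emph{cells}
\[ \bigcap_{j\in J}B_j\setminus\bigcup_{j\notin J}B_j,\qquad J\subseteq[k], \]
of their Venn diagram. These determine the sets up to a permutation of $[n]$. Which diagrams must occur in every dense family? Frankl and R\"odl answered this when every cell has size $\Omega(n)$. However, configurations such as sunflowers, blow-ups of designs, and solutions of linear equations are defined by their \emph{empty} cells. To our knowledge, no theorem was available for general diagrams with empty cells.

We show that empty cells cause no obstruction, however they are arranged.

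\begin{theorem}
\label{thm:sets}
For all $k\ge2$ and $\eps,\delta>0$ there are $C,c>0$ with the following property. Let $B_1,\dots,B_k\in\binom{[n]}{r}$, and let $X$ be the set of points lying in some but not all $B_j$. Suppose that:
\begin{enumerate}
\item Every cell contained in $X$ is empty or has at least $C$ points.
\item Both $\bigcap_jB_j$ and $[n]\setminus\bigcup_jB_j$ have at least $\eps|X|$ points.
\end{enumerate}
Then for every $\mathcal A\subseteq\binom{[n]}{r}$ with $|\mathcal A|\ge\delta\binom nr$, at least $c\cdot n!$ permutations of $[n]$ send all of $B_1,\dots,B_k$ into $\mathcal A$.
\end{theorem}

The cells may have different orders of magnitude, anywhere from constant to linear. Neither hypothesis can be dropped. Ellis, Ivan, and Leader \cite{EIL24} constructed families of density bounded away from zero with no daisy, which is a configuration of six sets where $X$ consists of four cells of size one. Also, the sets containing a fixed point avoid every configuration with $\bigcap_jB_j=\emptyset$. Unlike \cite{FR87}, we treat only constant densities, and we obtain no explicit bounds on $C$ and $c$.

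Theorem~\ref{thm:sets} is the binary case of a statement about words over a finite alphabet $\Sigma$. Write $x^1,\dots,x^k\in\Sigma^n$ as the rows of an array. Their \emph{type} $\tau:\Sigma^k\to\Z_{\ge0}$ counts the occurrences of each column. We let $\Lambda_\tau(A)$ be the fraction of the $k$-tuples of type $\tau$ that lie in $A^k$. The type is \emph{balanced} if each letter $a$ occurs the same number $m(a)$ of times in every row. The rows then belong to the \emph{slice} $S(\tau)$ of all words with these letter counts. Let $\bar a=(a,\dots,a)$ denote a constant column, let $E(\tau)$ consist of the support of $\tau$ and all constant columns, and put
\[ \partial\tau:=\tau-\sum_{a\in\Sigma}m(a)\one_{\bar a}, \]
where $\one_e$ is the unit vector at $e$. Let $\Fr(E)$ denote the free group on a set $E$. The \emph{exponent vector} of an element of $\Fr(E)$ is its image in $\Z^E$.

\begin{definition}[Liftable type]
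A balanced type $\tau$ is liftable if $\partial\tau$ is the exponent vector of an element of $\Fr(E(\tau))$ whose $k$ coordinate projections to $\Fr(\Sigma)$ are all trivial.
\end{definition}

\begin{theorem}
\label{thm:words}
For all $\Sigma$, $k\ge2$, and $\eps,\delta>0$ there are $C,c>0$ with the following property. Let $\tau$ be a liftable type with $s$ non-constant columns, counted with multiplicity. Suppose that each non-constant column occurs either zero or at least $C$ times, and each constant column occurs at least $\eps s$ times. Then $\Lambda_\tau(A)\ge c$ for every $A\subseteq S(\tau)$ of density at least $\delta$.
\end{theorem}

Our last theorem explains the hypothesis of liftability. Following \cite{BKM24}, we call $\tau$ \emph{pairwise-connected} if for all $i\ne j$ the graph on $\Sigma$ with edges $\{e_i,e_j\}$, $e\in E(\tau)$, is connected.

\begin{theorem}
\label{thm:lift}
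Fix $\Sigma$ and $k\ge2$. The following hold for balanced types $\tau$ on $\Sigma^k$.
\begin{enumerate}
\item If $|\Sigma|=2$, then $\tau$ is liftable.
\item There is $M=M(\Sigma,k)\ge1$ such that $\tau$ is liftable whenever $M$ divides $\tau(e)$ for all non-constant $e$. For $k\ge3$ and pairwise-connected $\tau$ one can take
\[ M=M_k:=\prod_{q\text{ prime}}q^{\lfloor (k-3)/(q-1)\rfloor}. \]
\item For $k\ge3$ there are a finite nilpotent group $Q$ of class at most $k-2$ and a map $\chi:\Sigma\to Q$, depending only on $\Sigma$ and $k$, with the following property. If $\tau$ is pairwise-connected and not liftable, then the coloring $x\mapsto\chi(x_1)\cdots\chi(x_n)$ has no monochromatic tuple of type $\tau$.
\end{enumerate}
\end{theorem}

Thus, once $\delta\le1/|Q|$, a balanced pairwise-connected type that meets the size conditions of Theorem~\ref{thm:words} occurs in all subsets of its slice of density at least $\delta$ \emph{if and only if} it is liftable. Section~\ref{subsec:example} shows that the obstruction does occur over three letters. We do not prove the ``only if'' direction without pairwise-connectivity.

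\subsection{Connections to Other Problems}

Keevash and Long \cite{KL17,KL20} extended the Frankl--R\"odl theorem to codes, permutations, and vector-valued intersections. Among configurations with empty cells, a well understood class is that of expansions, in which only boundedly many points lie in two or more sets; see Keller and Lifshitz \cite{KL21}.

For colorings, questions about exact types include the block sets conjecture of Leader, Russell, and Walters \cite{LRW12}. Hubi\v cka, Kone\v cn\'y, Soki\'c, and Todor\v cevi\'c \cite{HKST26} recently proved a Hales--Jewett theorem for group actions with a prescribed proportion of variable positions. They also found a divisibility obstruction by counting scattered subwords modulo $3$ \cite[Observation 13]{HKST26}. This is a coloring of the kind that appears in Theorem~\ref{thm:lift}.

Our results also give arithmetic progressions whose difference has a prescribed weight. Fix a prime $q$, $3\le k\le q$, and $\eps,\delta>0$, and let $w\le(1-\eps)n$ be a sufficiently large multiple of $qM_k$. Then every $A\subseteq\F_q^n$ of density $\delta$ contains a $k$-term progression with difference in $\{0,1\}^n$ of Hamming weight exactly $w$. Indeed, $A$ has density at least $\delta/2$ on a slice with all $m(a)\ge(1-\eps/2)n/q$. Take $w/q$ columns $(a,a+1,\dots,a+k-1)$ and $m(a)-w/q\ge\eps n/(2q)$ columns $\bar a$, for each $a\in\F_q$. This type is balanced and pairwise-connected, so Theorems~\ref{thm:words} and~\ref{thm:lift} apply. For $k=3$ the condition is $q\mid w$, which is necessary because of the hyperplane $\sum_ix_i=0$.

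\subsection{Connections to Same-Set Hitting}

Instead of fixing the type, one can draw the columns independently from a law on $\Sigma^k$. H\k{a}z{\l}a, Holenstein, and Mossel \cite{HHM18} call the law \emph{same-set hitting} if the $k$ rows land in any dense set with probability bounded below. For laws with equal marginals that charge all constant columns, they proved this property for $k=2$, and for all $k$ under a maximal correlation hypothesis. For $k=3$ it was proved by Bhangale, Khot, Liu, and Minzer \cite{BKLM26} in the absence of embeddings into $\Z$, and by Costa \cite{Cos26} in general. Over two letters there is a related removal theorem of Alekseev and Filmus \cite{AF25}.

Such results determine the type only up to errors of order $\sqrt n$, and they cannot detect the obstructions in Theorem~\ref{thm:lift}. Still, \cite{Cos26} is the closest work to ours in technique. We use its bound for complex perturbations of a law (Theorem~\ref{thm:costa}), and Section~\ref{sec:hit} follows its strategy. The Cauchy--Schwarz scheme in Lemma~\ref{lemma:phase} is the one in \cite[Proposition 3.2]{Cos26}, where it is credited to Braverman and Minzer. Costa also uses a theorem of Belhia \cite[Theorem 2.12]{Cos26}, which implies that every balanced type with $k=3$ is liftable. Similar relations in free products serve as refutations of XOR games \cite{BH23}.

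\subsection{Preliminaries}

\paragraph{General notation.} We write $\T$ for the unit circle. For $w:E\to\T$ and $\lambda\in\Z^E$ let $w^\lambda:=\prod_ew(e)^{\lambda(e)}$. We put $\dd:=\sum_a\one_{\bar a}$. We extend the word ``balanced'' and the map $\partial$ to real vectors on $\Sigma^k$ with equal marginals. Then $\partial$ is linear and vanishes on vectors supported on constant columns.

\paragraph{Null and liftable vectors.} Let $E$ be a finite set with maps $\pi_j:E\to\Sigma_j$, $j\in[k]$. When $E$ is a set of columns, these are the coordinate projections. A vector on $E$ is \emph{null} if its pushforward under every $\pi_j$ is zero. Let $K(E)$ be the group of integer null vectors. Each $\pi_j$ induces a homomorphism $\Fr(E)\to\Fr(\Sigma_j)$. Let $L(E)\subseteq K(E)$ be the group of exponent vectors of elements of $\bigcap_j\ker\pi_j$. So $\tau$ is liftable exactly when $\partial\tau\in L(E(\tau))$. Note that $L(E')\subseteq L(E)$ for $E'\subseteq E$.

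\paragraph{Correlations.} For $\xi:E\to\bbC$ and functions $f_j:\Sigma_j^n\to\bbC$ we write
\[ P_n(\xi;f):=\sum_{\mathbf e\in E^n}\ \prod_{i=1}^n\xi(\mathbf e_i)\prod_jf_j(\pi_j(\mathbf e)), \]
where $\pi_j$ acts on each coordinate. A function is $1$-bounded if its modulus is at most $1$.

\section{Proof Outline}

\subsection{Reduction to a Segment of Types}

If dense sets contain many tuples of type $\tau'$ and many of type $\tau''$, then they contain many of type $\tau'+\tau''$. In Section~\ref{sec:decomp} we use this to reduce Theorem~\ref{thm:words} to types $\tau=N\kappa+\lfloor\eps N\rfloor\dd$, where $\kappa$ is fixed and liftable and $N\to\infty$. Such a type lies on a segment of types $\tau+(t-N)\partial\kappa$, all with the same slice. Let $F(t)$ be the value of $\Lambda(A)$ at the point $t$ of this segment. Then $F(0)$ is the density of $A$, and we wish to bound $F(N)$ from below.

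\subsection{Positivity on Average}

An average of $F$ with binomial weights is a hitting probability under a product measure, over an alphabet whose letters are short words. In the limit it is an analytic function of the binomial parameter. The density Hales--Jewett theorem shows that this function is not identically zero. At a zero of finite order, a second moment estimate contradicts the hypergraph removal lemma. This is done in Section~\ref{sec:hit}. Analyticity requires $L(E)$ to have finite index in $K(E)$, which we prove in Section~\ref{sec:lift}.

\subsection{Removing the Average}

The binomial average involves about $\sqrt N$ values of $t$, and $F$ could oscillate within this window. It really does so in the example of Section~\ref{subsec:example}, where it vanishes at all odd $t$. Analyticity excludes oscillation at small frequencies. For the other frequencies we show that a phase which is nontrivial on $L(E)$ has exponentially small correlation with any product of functions of the rows (Section~\ref{sec:corr}). This is the step that needs $\partial\kappa$ itself to be liftable, rather than a multiple of it. The two estimates are combined in Section~\ref{sec:exact}. For two binary words, a comparison between fixed distance and independent noise goes back to Benabbas, Hatami, and Magen; see \cite[Appendix A]{Far26}.

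\subsection{Order of Parameters}

Until Section~\ref{sec:decomp}, the data $\Sigma,k,\kappa,\eps$ are fixed before $N$ tends to infinity. Implicit constants and $o(1)$ terms may depend on these data, but never on the set $A$. The constants $C$ and $c$ are obtained at the end by compactness.

\section{Liftable Vectors}
\label{sec:lift}

\subsection{Symmetric Words}

Let $G$ be a group. A \emph{positive word} is a formal product of elements of $G$ and variables, in which at least one variable occurs and no variable is inverted. For a permutation $\alpha$ write $y^\alpha=(y_{\alpha(1)},\dots,y_{\alpha(n)})$. The next proof is a group-theoretic form of the letter-merging argument in \cite[Lemma 9]{HKST26}, which is credited there to P\'alv\"olgyi.

\begin{lemma}
\label{lemma:sym}
For every finite $Y\subseteq G$ and $n\ge1$ there is a positive word $W(y_1,\dots,y_n)$ such that $W(y^\alpha)=W(y)$ for all $y\in Y^n$ and all permutations $\alpha$.
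\end{lemma}
\begin{proof}
We induct on $n$, taking $W=y_1$ for $n=1$. Call a tuple of positive words $(V_1,\dots,V_n)$ equivariant if $V_i(y^\alpha)=V_{\alpha(i)}(y)$ for all $i$, $\alpha$, and $y\in Y^n$. One example is $V_i=y_i$. Choose an equivariant tuple minimizing
\[ \sum_{y\in Y^n}\big|\{V_1(y),\dots,V_n(y)\}\big|. \]
If all $V_i$ agree on $Y^n$, then $W=V_1$ works. Otherwise, by equivariance, there is $y^*\in Y^n$ for which $a:=V_1(y^*)$ and $b:=V_2(y^*)$ differ. Let $Y'$ be the finite set of values of the $V_i$ on $Y^n$, and let $W'$ be the word given by induction for $Y'$ and $n-1$. Define
\[ g(z):=W'(z,V_3(y^*),\dots,V_n(y^*)),\qquad V_i':=g(V_i)\,g(a)^{-1}\,W'\big((V_l)_{l\ne i}\big). \]
The words $V_i'$ are positive. By the symmetry of $W'$ they form an equivariant tuple, and $V_i(y)=V_l(y)$ implies $V_i'(y)=V_l'(y)$. Moreover,
\[ V_1'(y^*)=g(a)g(a)^{-1}g(b)=g(b)=g(b)g(a)^{-1}g(a)=V_2'(y^*). \]
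This contradicts minimality.
\end{proof}

Belhia's theorem, quoted in \cite{Cos26} for three maps, is there described as a case of a more general statement. We include a proof of what we need for $k$ maps, without claiming that it is new.

\begin{lemma}
\label{lemma:index}
For any finite set $E$ and maps $\pi_1,\dots,\pi_k$, the group $L(E)$ has finite index in $K(E)$.
\end{lemma}
\begin{proof}
It suffices to show that every nonzero $\lambda\in K(E)$ has a positive multiple in $L(E)$. Write $\lambda=\sum_{i=1}^n(\one_{e_i}-\one_{e_i'})$, and apply Lemma~\ref{lemma:sym} with $G=\Fr(E)$ and $Y=\{e_1',\dots,e_n'\}$. Replace $W$ by the product of the $n$ words obtained by cyclically shifting its variables. It is still symmetric on $Y^n$, and now every variable occurs the same number $d\ge1$ of times.

The element $W(e_1,\dots,e_n)W(e_1',\dots,e_n')^{-1}$ has exponent vector $d\lambda$. Since $\lambda$ is null, for each $j$ there is a permutation $\alpha$ with $\pi_j(e_i)=\pi_j(e'_{\alpha(i)})$ for all $i$. Therefore $\pi_j(W(e))=\pi_j(W((e')^\alpha))=\pi_j(W(e'))$, and the element lies in $\ker\pi_j$.
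\end{proof}

\subsection{Nilpotent Obstructions}

Let $E\subseteq\Sigma^k$ contain all constant columns, and fix a letter $0\in\Sigma$. Put $H=\Fr(E\setminus\{\bar0\})$ and $G=\Fr(\Sigma\setminus\{0\})$. Reading $\bar0$ and $0$ as identity elements, we obtain surjections $\pi_j:H\to G$. We identify a vector on $E$ of sum zero with its restriction to $E\setminus\{\bar0\}$. Then $L(E)$ is the set of exponent vectors of elements of $H$ killed by all $\pi_j$. To see this, delete $\bar0$ in one direction, and substitute $e\bar0^{-1}$ for each generator $e$ in the other.

Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Let $K_i$ be the group of exponent vectors of those $x\in H$ with $\pi_j(x)\in G_i$ for all $j$. In particular $K_2=K(E)$. The next lemma uses a standard commutator argument for subdirect products; see \cite{BM09}.

\begin{lemma}
\label{lemma:nil}
If $k\ge3$ and $E=E(\tau)$ for a pairwise-connected $\tau$, then $K_{k-1}=L(E)$.
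\end{lemma}
\begin{proof}
For $i\ne j$, the subgroup $\pi_j(\ker\pi_i)$ is normal in $G$. It contains $\pi_j(e\cdot\overline{e_i}^{\,-1})=e_je_i^{-1}$ for every $e\in E$, so by connectivity it is all of $G$.

Fix $j$, and list the other indices as $i_1,\dots,i_{k-1}$. The group $G_{k-1}$ is generated by the iterated commutators $[g_1,\dots,g_{k-1}]$. Choose $h_l\in\ker\pi_{i_l}$ with $\pi_j(h_l)=g_l$. Then $[h_1,\dots,h_{k-1}]$ has exponent vector zero, maps to the given commutator under $\pi_j$, and is killed by the other projections. So if $\pi_j(x)\in G_{k-1}$, we can make $\pi_j(x)$ trivial without changing the exponent vector or the other projections of $x$. Doing this for each $j$ gives $K_{k-1}\subseteq L(E)$. The reverse inclusion is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $E=E(\tau)$, and note that $\partial\tau\in K(E)$. If $|\Sigma|=2$, then $G\cong\Z$, so $G_2$ is trivial and $K(E)=L(E)$. This proves item 1.

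If the non-constant entries of $\tau$ are divisible by $M$, then $\partial\tau\in M\cdot K(E)$. There are finitely many choices of $E$, so Lemma~\ref{lemma:index} gives the first part of item 2. For the second part, let $\psi_m$ be the endomorphism of $H$, or of $G$, that raises every free generator to the power $m$. It commutes with the $\pi_j$, and acts on $G_i/G_{i+1}$ as multiplication by $m^i$. If $x$ witnesses $\lambda\in K_i$, then $x^{m^i}\psi_m(x)^{-1}$ witnesses $(m^i-m)\lambda\in K_{i+1}$. For $i\ge2$, the greatest common divisor of the numbers $m^i-m$, $m\in\Z$, is the product of the primes $q$ with $q-1\mid i-1$. Multiplying over $i=2,\dots,k-2$ gives $M_kK_2\subseteq K_{k-1}=L(E)$.

For item 3, let $\Gamma$ be the image of $H$ in $(G/G_{k-1})^k$. By Lemma~\ref{lemma:nil}, exponent vectors induce a homomorphism $\Gamma\to\Z^{E\setminus\{\bar0\}}/L(E)$. The target is a finitely generated abelian group, so its finite subgroup $K(E)/L(E)$ injects into some finite quotient $Z$. Let $\Gamma_0$ be the kernel of $\Gamma\to Z$.

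Every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index \cite{Mal58}. Since $\Gamma_0$ has finite index in $\Gamma$, some subgroup of finite index in $(G/G_{k-1})^k$ meets $\Gamma$ exactly in $\Gamma_0$. This subgroup contains $R^k$ for a normal subgroup $R$ of finite index in $G/G_{k-1}$. By taking an intersection we may use the same $R$ for all pairwise-connected $E$. Let $Q=(G/G_{k-1})/R$, and let $\chi(a)$ be the image of the letter $a$.

Suppose that $x^1,\dots,x^k$ have type $\tau$ and the same color. Let $h\in H$ be the product of their columns, in order, times the inverse of $\overline{x^1_1}\cdots\overline{x^1_n}$. Its exponent vector is $\partial\tau$. Its image in $\Gamma$ lies in $R^k$, and hence in $\Gamma_0$. So $\partial\tau\in K(E)$ vanishes in $Z$, which means that $\partial\tau\in L(E)$.
\end{proof}

\subsection{An Example over Three Letters}
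\label{subsec:example}

Define $v:\F_{11}\to\{0,1,2\}$ by $v^{-1}(1)=\{0,1,3\}$, $v^{-1}(2)=\{4,5,7\}$, and $v^{-1}(0)=\{2,6,8,9,10\}$. Index the rows by the $k=110$ affine bijections $g$ of $\F_{11}$. Let $\kappa$ be the balanced type with the eleven columns $e^u=(v(g(u)))_g$, $u\in\F_{11}$.

If the graph of two rows were disconnected, it would have an isolated letter, and a nonidentity affine map would preserve one of the three classes. Such a map fixes the mean of the class, which is $5$, $9$, or $7$ respectively and lies outside the class. A power of the map has order $2$ or $5$. Order $2$ is impossible because the classes have odd size. Order $5$ would force $v^{-1}(0)-7=\{1,2,3,6,10\}$ to be a coset of the squares, which it is not. So $\kappa$ is pairwise-connected.

Color a word $x$ by the parity of the number $T(x)$ of pairs $i<i'$ with $x_i=1$ and $x_{i'}=2$. For an ordered pair of columns, count the rows that read $(1,2)$. For $(e^u,e^{u'})$ the count is $9$ if $u\ne u'$, by sharp $2$-transitivity, and $0$ if $u=u'$. If one column is constant, it is $0$, $30$, or $110$. Hence any tuple of type $N\kappa$ plus constant columns satisfies
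\[ \sum_gT(x^g)\equiv\binom{11}{2}N^2\equiv N\pmod 2. \]
There is an even number of rows, so for odd $N$ no such tuple is monochromatic.

\section{Correlations with Complex Weights}
\label{sec:corr}

\subsection{Small Perturbations}

The following theorem is the combination of \cite[Lemma 3.1 and Proposition 3.2]{Cos26}, both of which hold for any number of maps.

\begin{theorem}
\label{thm:costa}
Let $E$ be a finite set with maps $\pi_1,\dots,\pi_k$, let $\nu$ be a law on $E$ with full support, and let $\lambda_1,\dots,\lambda_d\in L(E)$. There is $r>0$ such that $|P_n(\nu+\sum_iz_i\lambda_i;f)|\le1$ for all $n$, all $1$-bounded $f_1,\dots,f_k$, and all $z_i\in\bbC$ with $|z_i|\le r$.
\end{theorem}

\begin{lemma}
\label{lemma:analytic}
Let $\nu$ be a law on $E$ with full support. There is $r>0$ such that $|P_n(\xi;f)|\le1$ for all $n$, all $1$-bounded $f_j$, and all $\xi\in\bbC^E$ for which $\xi-\nu$ is null and $\|\xi-\nu\|_\infty\le r$.
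\end{lemma}
\begin{proof}
The space of complex null vectors is defined by integer equations, so it is spanned by $K(E)$. By Lemma~\ref{lemma:index} it has a basis in $L(E)$. Apply Theorem~\ref{thm:costa} to this basis.
\end{proof}

\subsection{Phases}

\begin{lemma}
\label{lemma:phase}
For every $\lambda\in L(E)$ and $\gamma\in(0,1)$ there is $\rho<1$ such that the following holds. If $\nu$ is a law on $E$ with all masses at least $\gamma$, and $w:E\to\T$ satisfies $|w^\lambda-1|\ge\gamma$, then $|P_n(w\nu;f)|\le\rho^n$ for all $n$ and all $1$-bounded $f_j$.
\end{lemma}
\begin{proof}
We may assume $\lambda\ne0$. Fix a word $e_1^{s_1}\cdots e_\ell^{s_\ell}$, not necessarily reduced, with $s_t\in\{\pm1\}$ and exponent vector $\lambda$, which is killed by every $\pi_j$. Note that $\sum_ts_t=0$. Let $h_j(t)$ be the reduced length of $\pi_j(e_1^{s_1}\cdots e_t^{s_t})$, and call $h_j=(h_j(1),\dots,h_j(\ell))$ the \emph{height} of $\pi_j$. There are at most $2^\ell$ possible heights. Keeping the signs fixed, we induct on the lexicographically largest height, simultaneously for all sets $E$ and all finite families of maps.

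The base case is the empty family, where $P_n(w\nu;f)=(\E_\nu w)^n$. Since $\sum_ts_t=0$, we have $\gamma\le|w^\lambda-1|\le\sum_t|w(e_t)-w(e_1)|$. So two values of $w$ differ by at least $\gamma/\ell$, and
\[ 1-\Big|\E_\nu w\Big|^2=\frac12\E_{e,e'\sim\nu}|w(e)-w(e')|^2\ge\gamma^4/\ell^2. \]

Now let $h$ be the largest height, let $I=\{j:h_j=h\}$, and let $u=(\pi_j)_{j\in I}$. Reading from left to right, pair each position at which $h$ falls with the latest earlier position that is still unpaired. This is a noncrossing perfect matching, and it records the cancellations in the $j$th projection for every $j\in I$. So paired positions have opposite signs and equal values of $u$. Let $t^-$ be the earlier position in the pair containing $t$. Consider
\[ E':=\{(e,e')\in E^2:u(e)=u(e')\}\quad\text{with the word}\quad\prod_{t=1}^\ell(e_t,e_{t^-})^{s_t}. \]
For each $j\notin I$ we put two maps on $E'$, namely $(e,e')\mapsto\pi_j(e)$ and $(e,e')\mapsto\pi_j(e')$.

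The first map kills the new word and has height $h_j<h$. The second kills it too, because paired positions carry inverse letters and the matching is noncrossing. To bound its height, let $t_0$ be the first position at which $h_j$ and $h$ differ. There $h$ rises and $h_j$ falls. Before $t_0$ the two heights prescribe the same cancellations, so $\pi_j(e_{t^-})=\pi_j(e_t)$ for $t<t_0$. This also holds at $t_0$, since $t_0^-=t_0$. Hence the height of the second map agrees with $h_j$ through position $t_0$, and is smaller than $h$.

Let $\nu'$ be the law of two samples from $\nu$ that are independent conditioned on a common value of $u$. Its masses on $E'$ are at least $\gamma^2$. Let $w'(e,e')=w(e)\overline{w(e')}$. The product of $w'$ along the new word equals $w^\lambda$, since the second entries cancel in pairs. The factors $f_j$ with $j\in I$ are determined by $u(\mathbf e)$, so Cauchy--Schwarz gives
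\[ |P_n(w\nu;f)|^2\le\E\Big|\E\Big[\prod_{i=1}^nw(\mathbf e_i)\prod_{j\notin I}f_j(\pi_j(\mathbf e))\ \Big|\ u(\mathbf e)\Big]\Big|^2=P_n(w'\nu';f'), \]
where $\mathbf e\sim\nu^{\otimes n}$ and $f'$ consists of $f_j$ and $\overline{f_j}$ for $j\notin I$. The induction hypothesis, with $\gamma^2$ in place of $\gamma$, bounds the right side.
\end{proof}

\section{Hitting under Product Measures}
\label{sec:hit}

We use the density Hales--Jewett theorem \cite{FK91} and the simplex removal lemma \cite{Gow07,NRS06,RS04}. For the partite form below see \cite{Tao06}. A combinatorial line in $[k]^m$ consists of the $k$ words obtained by writing one common letter on a nonempty set of wildcard positions, with the other positions fixed.

\begin{theorem}
\label{thm:dhj}
For all $k$ and $\delta>0$ there is $m$ such that every subset of $[k]^m$ of density at least $\delta$ contains a combinatorial line.
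\end{theorem}

\begin{theorem}
\label{thm:removal}
For all $k\ge2$ and $\zeta>0$ there is $\eta>0$ with the following property. Let $U_1,\dots,U_k$ be nonempty finite sets and let $H_j\subseteq\prod_{l\ne j}U_l$. Call $u\in\prod_lU_l$ a simplex if $u_{-j}:=(u_l)_{l\ne j}\in H_j$ for all $j$. If the simplices have density at most $\eta$, then there are sets $R_j\subseteq\prod_{l\ne j}U_l$ of density at most $\zeta$ such that every simplex has $u_{-j}\in R_j$ for some $j$.
\end{theorem}

Let $\Omega$ be a finite set. Let $\mu_0$ be the uniform law on the constant columns in $\Omega^k$, and let $\mu_1$ be any law on $\Omega^k$ with rational masses and uniform marginals. Put $\mu_p=(1-p)\mu_0+p\mu_1$.

\begin{lemma}
\label{lemma:hit}
For all $p_0\in(0,1)$ and $\delta>0$ there is $c>0$ such that $\mu_{p_0}^{\otimes n}(A^k)\ge c$ for all $n$ and all $A\subseteq\Omega^n$ of density at least $\delta$.
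\end{lemma}
\begin{proof}
Suppose not. Then there are sets $A_i\subseteq\Omega^{n_i}$ of density at least $\delta$ such that the polynomials $\phi_i(p):=\mu_p^{\otimes n_i}(A_i^k)$ satisfy $\phi_i(p_0)\to0$. The laws $\mu_p$, $0<p<1$, have a common support $E$ and common marginals. By Lemma~\ref{lemma:analytic}, the $\phi_i$ are bounded by $1$ on a connected complex neighborhood of $(0,1)$. By Montel's theorem we may assume that they converge there to a holomorphic function $\phi$, with $\phi(p_0)=0$.

\paragraph{The limit is not identically zero.} Take $m$ from Theorem~\ref{thm:dhj} for density $\delta/2$. Independently give each coordinate a uniform label in $[m]$ and a column drawn from $\mu_{1/2}$. For $z\in[k]^m$, form a word $X(z)$ by taking entry $z_l$ of the column at each coordinate with label $l$. Each $X(z)$ is uniform on $\Omega^{n_i}$. So with probability at least $\delta/2$, the set $\{z:X(z)\in A_i\}$ has density at least $\delta/2$, and contains a line. The image of a fixed line with $t$ wildcards has law $\mu_{t/(2m)}^{\otimes n_i}$, and there are fewer than $(k+1)^m$ lines. Hence
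\[ \max_{t\in[m]}\phi_i\Big(\frac t{2m}\Big)\ge\frac{\delta}{2(k+1)^m}, \]
and the same holds for $\phi$. Thus $\phi$ has a zero of finite order $d\ge1$ at $p_0$. Since $\phi\ge0$ on $(0,1)$, we have $\phi(p)=\Theta(|p-p_0|^d)$ for real $p$ near $p_0$.

\paragraph{A second moment bound.} For $j\in[k]$ define a weight on $E_j:=\{(e,e')\in E^2:e_j=e_j'\}$ by
\[ B^j_{p,p'}(e,e'):=\Big(1-\frac1k\Big)\mu_p(e)1_{e=e'}+\frac{|\Omega|}{k}\,\mu_p(e)\,\mu_{p+k(p'-p)}(e'). \]
For all complex $p,p'$, its two marginals are $\mu_p$ and $\mu_{p'}$. So all $2k$ of its row marginals are uniform. For real $p,p'$ near $p_0$ it is a law with full support on $E_j$. Let $\Psi_{i,j}(p,p')$ be the probability, under its $n_i$th power, that all $2k$ rows lie in $A_i$. This is a polynomial in $p,p'$. By Lemma~\ref{lemma:analytic} for $E_j$, after passing to a subsequence it converges near $(p_0,p_0)$ to a holomorphic function $\Psi_j$. For real arguments,
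\[ 0\le\Psi_j(p,p')\le\min\{\phi(p),\phi(p')\}. \]
So the derivatives of $\Psi_j$ in $p$ of order less than $d$ vanish at $p=p_0$, first for real $p'$ and then for all $p'$. The same is true with the variables exchanged. Therefore the Taylor series of $\Psi_j$ is divisible by $(p-p_0)^d(p'-p_0)^d$. We conclude that there is $D\ge1$ with
\begin{equation}
\label{eq:second}
\Psi_j(p,p)\le D\phi(p)^2\qquad\text{for all $j$ and all real $p$ near $p_0$.}
\end{equation}

\paragraph{Applying removal.} Let $\zeta=1/(2k^2D)$ and take $\eta$ from Theorem~\ref{thm:removal}. Fix a rational $p\ne p_0$ close enough to $p_0$ that \eqref{eq:second} holds and $0<\phi(p)<\zeta\eta$. Sample $n_i$ columns from $\mu_p$, and let $\Phi$ indicate that all rows lie in $A_i$. Independently give each coordinate a uniform label in $[k]$. Let $\omega$ consist of the labels and, at each coordinate with label $j$, the $j$th entry of the column.

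Given $\omega$, the $k$ groups of columns with a common label are independent and have rational laws. So we may generate them from independent uniform elements $u_1,\dots,u_k$ of finite sets. Row $j$ is determined by $\omega$ and $u_{-j}$. Thus, given $\omega$, the event $\Phi=1$ says that $u$ is a simplex in the sense of Theorem~\ref{thm:removal}. If $\E[\Phi\mid\omega]\le\eta$, take the sets $R_j$ from that theorem, and otherwise let $R_j$ be everything. Let $\mathcal R_j$ be the event $u_{-j}\in R_j$. Then $\Phi\le\sum_j1_{\mathcal R_j}$, and Markov's inequality gives $\Pr[\mathcal R_j]\le\zeta+\phi_i(p)/\eta$.

Let $Y_j=\E[\Phi\mid\omega,u_{-j}]$. Resampling $u_j$ leaves each column unchanged with probability $1-1/k$, and otherwise redraws it conditioned on its $j$th entry. The old and new columns have joint law $B^j_{p,p}$, independently over the coordinates. Hence $\E Y_j^2=\Psi_{i,j}(p,p)$, and
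\[ \phi_i(p)=\E\Phi\le\sum_j\E[Y_j1_{\mathcal R_j}]\le\big(\zeta+\phi_i(p)/\eta\big)^{1/2}\sum_j\Psi_{i,j}(p,p)^{1/2}. \]
Letting $i\to\infty$ and using \eqref{eq:second} gives $\phi(p)<k(2\zeta D)^{1/2}\phi(p)=\phi(p)$, a contradiction.
\end{proof}

\section{From Product Measures to Exact Types}
\label{sec:exact}

\begin{definition}[Hitting sequence]
A sequence of balanced types $(\tau_i)$ is hitting if for every $\delta>0$ there is $c>0$ such that, for all large $i$, every $A\subseteq S(\tau_i)$ of density at least $\delta$ satisfies $\Lambda_{\tau_i}(A)\ge c$.
\end{definition}

The goal of this section is the following special case of Theorem~\ref{thm:words}.

\begin{theorem}
\label{thm:ray}
Let $\kappa\ne0$ be a liftable type supported on non-constant columns, and let $\eps>0$. Then the sequence $(N\kappa+\lfloor\eps N\rfloor\dd)_{N\ge1}$ is hitting.
\end{theorem}

We fix notation for the proof. Let $N$ be large, and put
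\[ s=\sum_e\kappa(e),\quad b=\lfloor\eps N\rfloor,\quad\tau=N\kappa+b\dd,\quad\lambda=\partial\kappa,\quad N'=N+\lfloor b/s\rfloor,\quad p=N/N'. \]
Then $p\to p_0:=s/(s+\eps)$, and words of type $\tau$ have length $n=Ns+b|\Sigma|$. Fix $A\subseteq S(\tau)$. For $t\in\Z$ let $F(t)=\Lambda_{\tau+(t-N)\lambda}(A)$, with $F(t)=0$ if this vector has a negative entry. Define
\[ \phi(z):=\sum_{t=0}^{N'}\binom{N'}{t}z^t(1-z)^{N'-t}F(t). \]

\subsection{Binomial Averages}

\begin{lemma}
\label{lemma:block}
We have $|\phi|\le1$ on a complex disc around $p_0$ that does not depend on $N$ or $A$. If $A$ has density at least $\delta$, then $\phi(p_0)\ge c$ for some $c>0$ that does not depend on $N$ or $A$.
\end{lemma}
\begin{proof}
Let $\Omega=S(\kappa)\subseteq\Sigma^s$, and let $\mu_1$ be uniform on the $k$-tuples of type $\kappa$. Its marginals are uniform on $\Omega$, by invariance under permutations of the $s$ positions. Define $\mu_0$ and $\mu_z$ as in Section~\ref{sec:hit}. A sample from $\mu_0$ has type $\kappa-\lambda$, which is supported on constant columns and has entries at most $s$. We have
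\[ \tau+(t-N)\lambda=t\kappa+(N'-t)(\kappa-\lambda)+\big(b\dd-(N'-N)(\kappa-\lambda)\big). \]
The last term is nonnegative, so it is the type of $(v,\dots,v)$ for some word $v$. For a permutation $\alpha$ of $[n]$, let $A_\alpha$ be the set of $(y_1,\dots,y_{N'})\in\Omega^{N'}$ such that the concatenation $y_1\cdots y_{N'}v$, permuted by $\alpha$, lies in $A$. A random permutation of a tuple is uniform among the tuples of its type. Expanding according to the number $t$ of blocks drawn from $\mu_1$, we obtain the polynomial identity
\[ \phi(z)=\E_\alpha\big[\mu_z^{\otimes N'}(A_\alpha^k)\big]. \]
The first claim now follows from Lemma~\ref{lemma:analytic}. The expected density of $A_\alpha$ is the density of $A$, so $A_\alpha$ has density at least $\delta/2$ with probability at least $\delta/2$. The second claim follows from Lemma~\ref{lemma:hit}.
\end{proof}

\subsection{Small and Large Frequencies}

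We need an elementary fact about multinomial laws. Let $\sigma$ be a vector of positive integers with sum $m$. Let $\Pi$ be the law of the vector of counts in $m$ independent samples from $\sigma/m$. For any possible outcome $\sigma'$,
\begin{equation}
\label{eq:mode}
\frac{\Pi(\sigma')}{\Pi(\sigma)}=\prod_e\frac{\sigma(e)!\ \sigma(e)^{\sigma'(e)-\sigma(e)}}{\sigma'(e)!}\le1.
\end{equation}
This ratio tends to $1$ if $\sigma'-\sigma$ is fixed and all entries of $\sigma$ tend to infinity.

Put $Z(\theta)=1-p+pe^{i\theta}$ and $p_\theta=pe^{i\theta}/Z(\theta)$. By Lemma~\ref{lemma:block} and Cauchy's estimate, $\phi'=O(1)$ on a fixed disc around $p_0$. So there is a constant $\theta_0\in(0,1)$ such that, for large $N$,
\begin{equation}
\label{eq:lip}
|\phi(p_\theta)-\phi(p)|=O(|\theta|)\qquad\text{for }|\theta|\le\theta_0.
\end{equation}
Fix a smooth function $\widehat J:[-\pi,\pi]\to[0,1]$ that equals $1$ on $[-\theta_0/2,\theta_0/2]$ and vanishes outside $[-\theta_0,\theta_0]$. Write $\widehat J(\theta)=\sum_{h\in\Z}J(h)e^{-ih\theta}$. Then $\sum_h|J(h)|<\infty$ and $\sum_hJ(h)=1$. We evaluate the sum $\sum_hJ(h)F(N+h)$ in two ways.

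\begin{lemma}
\label{lemma:low}
It holds that $\sum_hJ(h)F(N+h)=\phi(p_0)+o(1)$.
\end{lemma}
\begin{proof}
Let $\beta$ be the mass function of the binomial law with parameters $N'$ and $p$. Then
\[ \sum_t\beta(t)\big(F(t)-\phi(p)\big)e^{it\theta}=Z(\theta)^{N'}\big(\phi(p_\theta)-\phi(p)\big)\qquad(|\theta|\le\theta_0). \]
Since $|Z(\theta)|\le e^{-\Omega(\theta^2)}$, \eqref{eq:lip} gives
\[ \sum_hJ(h)\beta(N+h)\big(F(N+h)-\phi(p)\big)=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\widehat J(\theta)e^{-iN\theta}Z(\theta)^{N'}\big(\phi(p_\theta)-\phi(p)\big)\,d\theta=O(1/N). \]
Divide by $\beta(N)=\Theta(N^{-1/2})$. By \eqref{eq:mode} for $\sigma=(N,N'-N)$, the ratios $\beta(N+h)/\beta(N)$ lie in $[0,1]$ and tend to $1$ for each fixed $h$. By dominated convergence, replacing them by $1$ changes the sum by $o(1)$, uniformly in $A$. Finally $\phi(p)=\phi(p_0)+o(1)$.
\end{proof}

\begin{lemma}
\label{lemma:high}
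It holds that $\sum_hJ(h)F(N+h)=F(N)+o(1)$.
\end{lemma}
\begin{proof}
Let $E=E(\kappa)$ and $\nu=\tau/n$. The masses of $\nu$ on $E$ are $\Omega(1)$. Let $\Pi$ be the law of the type of $n$ independent columns from $\nu$. Take every $f_j$ to be the indicator of $A$ in $\Sigma^n$. For $w\in\T^E$,
\[ P_n(w\nu;f)=\sum_{\tau'}\Pi(\tau')\Lambda_{\tau'}(A)w^{\tau'}\qquad\text{and}\qquad\widehat J(\arg w^\lambda)=\sum_hJ(h)w^{-h\lambda}. \]
Integrating against the Haar probability measure on $\T^E$, we get
\[ \Pi(\tau)F(N)-\sum_hJ(h)\Pi(\tau+h\lambda)F(N+h)=\int P_n(w\nu;f)\,w^{-\tau}\big(1-\widehat J(\arg w^\lambda)\big)\,dw. \]
The integrand vanishes unless $|\arg w^\lambda|\ge\theta_0/2$. Since $\lambda\in L(E)$, Lemma~\ref{lemma:phase} bounds the integral by $\rho^n$ for a constant $\rho<1$. By \eqref{eq:mode}, $\tau$ is a most likely type, so $\Pi(\tau)\ge(n+1)^{-|E|}$. Divide by $\Pi(\tau)$. As before, \eqref{eq:mode} and dominated convergence let us replace the ratios $\Pi(\tau+h\lambda)/\Pi(\tau)$ by $1$.
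\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
By Lemmas~\ref{lemma:low} and~\ref{lemma:high}, $\Lambda_\tau(A)=F(N)=\phi(p_0)+o(1)$, uniformly in $A$. Now apply Lemma~\ref{lemma:block}.
\end{proof}

\section{Decomposing a Type}
\label{sec:decomp}

It remains to build general types from those in Theorem~\ref{thm:ray}. Any sequence of types supported on constant columns is hitting, since for such types $\Lambda_\tau(A)$ is the density of $A$.

\begin{lemma}
\label{lemma:sum}
If $(\tau_i')$ and $(\tau_i'')$ are hitting, then so is $(\tau_i'+\tau_i'')$.
\end{lemma}
\begin{proof}
Let $c'$ be the constant of the first sequence for density $\delta/2$, and let $c''$ be the constant of the second for density $\delta c'/4$. Let $i$ be large, and let $A\subseteq S(\tau_i'+\tau_i'')$ have density at least $\delta$. Choose independently and uniformly a permutation $\alpha$ of the coordinates, a word $y\in S(\tau_i'')$, and a tuple $(x^1,\dots,x^k)$ of type $\tau_i'$.

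The set $\{x\in S(\tau_i'):(xy)^\alpha\in A\}$ has expected density at least $\delta$, so it has density at least $\delta/2$ with probability at least $\delta/2$. Hence all $(x^jy)^\alpha$ lie in $A$ with probability at least $\delta c'/2$. It follows that, with probability at least $\delta c'/4$ over $\alpha$ and the $x^j$, the set
\[ \{y\in S(\tau_i''):(x^jy)^\alpha\in A\text{ for all }j\} \]
has density at least $\delta c'/4$. In that case a uniform tuple $(y^1,\dots,y^k)$ of type $\tau_i''$ lies in this set with probability at least $c''$. The tuple $((x^jy^j)^\alpha)_{j\in[k]}$ is uniform of type $\tau_i'+\tau_i''$, so $\Lambda_{\tau_i'+\tau_i''}(A)\ge\delta c'c''/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Suppose that the theorem fails for some $\Sigma,k,\eps,\delta$, and let $\tau_i$ be a counterexample for $C=i$ and $c=1/i$. No subsequence of $(\tau_i)$ is hitting. We reach a contradiction by finding one that is.

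We may assume that $E(\tau_i)=E$ is fixed. Let $E^*$ be the set of non-constant columns in $E$, which we may assume is nonempty. Let $\sigma_i$ be the restriction of $\tau_i$ to $E^*$. It is balanced, all its entries on $E^*$ tend to infinity, and $\partial\sigma_i=\partial\tau_i\in L(E)$.

The nonnegative balanced vectors supported on $E^*$ form a rational polyhedral cone. Let $\kappa_1,\dots,\kappa_m$ be nonzero integer vectors generating it. By Lemma~\ref{lemma:index}, applied to each set $E(\kappa_l)$, we may rescale them to be liftable types. Write $\sigma_i=\sum_la_{il}\kappa_l$ with real $a_{il}\ge0$. Along a subsequence, $a_{il}\to\infty$ for $l$ in some set $I$, and $a_{il}$ is bounded for $l\notin I$. Since all entries of $\sigma_i$ tend to infinity, $\kappa_0:=\sum_{l\in I}\kappa_l$ is positive on all of $E^*$.

The integer vectors $\sigma_i-\sum_{l\in I}\lfloor a_{il}\rfloor\kappa_l$ are bounded, so along a further subsequence they equal a fixed vector $\xi$. It is balanced, and $\partial\xi\in L(E)$. Fix a positive integer $D$ such that $\kappa^\pm:=D\kappa_0\pm\xi$ are both positive on $E^*$. Then $E(\kappa^\pm)=E$, so both are liftable types. For any integers $T_i$,
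\[ \sigma_i=(T_i+1)\kappa^++T_i\kappa^-+\sum_{l\in I}\big(\lfloor a_{il}\rfloor-(2T_i+1)D\big)\kappa_l. \]
If $T_i\to\infty$ slowly enough, all coefficients on the right tend to infinity. Thus we have written $\sigma_i=\sum_lN_{il}\kappa_l'$, for a fixed finite list of nonzero liftable types $\kappa_l'$ and integers $N_{il}\to\infty$.

Each sequence $(N_{il}\kappa_l'+\lfloor\eps N_{il}\rfloor\dd)_i$ is hitting by Theorem~\ref{thm:ray}. Also,
\[ \sum_l\lfloor\eps N_{il}\rfloor\le\eps\sum_e\sigma_i(e)\le\tau_i(\bar a)\qquad\text{for all }a\in\Sigma. \]
So $\tau_i$ is the sum of these types and a type supported on constant columns. By Lemma~\ref{lemma:sum}, our subsequence is hitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Identify sets with words in $\{0,1\}^n$. The entries of the type $\tau$ of $(B_1,\dots,B_k)$ are the sizes of the cells, and the non-constant columns correspond to the points of $X$. The type is balanced with slice $\binom{[n]}r$, and it is liftable by item 1 of Theorem~\ref{thm:lift}. A uniform permutation sends $(B_1,\dots,B_k)$ to a uniform tuple of type $\tau$, so the result follows from Theorem~\ref{thm:words}.
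\end{proof}

\end{document}
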